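\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}_{\mathcal G}}
\newcommand{\cZ}{{\mathcal Z}_{\mathcal G}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A nearest-point proof of $b$-symplectic convexity]{A nearest-point proof of convexity for Hamiltonian torus actions on $b$-symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin, Miranda, Pires and Scott showed that the modular weights of a Hamiltonian torus action on a compact connected $b$-symplectic manifold are all zero or all nonzero, and that the moment image is accordingly a convex polytope or a $b$-polytope. We deduce all three assertions from one fact: on a connected component of its domain, the moment map sends every nonempty closed union of symplectic leaves onto the same convex set. The proof uses no symplectic normal form, no symplectic cut and no earlier convexity theorem, and it does not require compact leaves.
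\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Atiyah \cite{atiyah} and Guillemin--Sternberg \cite{gs}, the moment map of a torus action sends a compact connected symplectic manifold onto a convex polytope. Guillemin, Miranda, Pires and Scott \cite{gmps} extended this to $b$-symplectic manifolds, where the moment map may diverge logarithmically along a hypersurface $Z$. The coefficient of the logarithm on a component of $Z$ is called its modular weight. Their result has three parts. The weights are all zero or all nonzero \cite[Theorem 16]{gmps}. If they are zero, the image is the convex hull of the images of the fixed points, and it is also the image of any symplectic leaf in $Z$ \cite[Corollary 15]{gmps}. If they are nonzero, there is a $b$-moment map whose image is a $b$-polytope \cite[Proposition 8]{gmps}. In this paper we give a simpler proof of all three; they appear below as Theorem~\ref{thm:kernel}, Corollary~\ref{cor:zero} and Theorem~\ref{thm:nonzero}.

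The proof in \cite{gmps} handles zero weights by Morse--Bott theory and the classical convexity theorem on a leaf. For nonzero weights it takes a product model near $Z$ from \cite{btoric}, applies the classical theorem to symplectic cuts, and glues the limits of the resulting polytopes. A further cut rules out mixed weights. Guillemin, Miranda and Weitsman \cite{gmw} treat nonzero weights on $b^m$-symplectic manifolds by means of a Moser normal form, desingularization and, again, the classical theorem. Recently Brieva, Dancer and Miranda \cite[Proposition 2.29]{bdm} proved the dichotomy, in greater generality, without cuts or compact leaves. They delete the components of $Z$ along which a Hamiltonian diverges and apply Morse--Bott theory to the proper function that remains. Their argument does not address convexity.

From these proofs we keep only the Morse-theoretic step, which says that a local maximum of a Hamiltonian is global. We reprove it, in the proper setting of \cite{bdm}, and then consider the point of a moment image nearest to a given point outside it. This device is also old. It goes back to Kirwan's use of the squared distance \cite{kirwan}, and to the best of our recollection the version for tori on compact symplectic manifolds is in the notes of Berline and Vergne \cite{bv}. Our observation is that it suffices to minimize the distance over a \emph{closed union of symplectic leaves}, because the leaf through a critical point already detects the whole Hessian. One short argument then gives the convexity of the image, its equality with the image of a leaf, and the dichotomy. The shape of the image follows by elementary convex geometry. The only substantial result that we quote is Bott's description of the passage through a critical level.

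Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:nearest} contains the main argument. We deduce the dichotomy in Section~\ref{sec:kernel}, and describe the image in the two cases in Sections~\ref{sec:zero} and~\ref{sec:nonzero}. Section~\ref{sec:final} comments on noncompact leaves and on two statements of \cite{gmps} that need qualification for non-toric actions.

\section{Preliminaries}\label{sec:prelim}

We collect here the definitions that we need, and refer to \cite{gmp,btoric} for background.

Throughout, $M$ is a compact connected oriented manifold of dimension $2n$. Let $\Pi$ be a Poisson structure on $M$, and write $\Pi^n=y\,\nu$, where $\nu$ is a nowhere vanishing $2n$-vector field. The structure is \textbf{$b$-symplectic} if $0$ is a regular value of $y$. We assume that the \textbf{exceptional hypersurface} $Z=y^{-1}(0)$ is nonempty, and denote its components by $Z_e$, $e\in E$. On $M\setminus Z$ the inverse of $\Pi$ is a symplectic form $\omega$, and we choose signs so that $\Pi^\sharp(\iota_u\omega)=u$. The symplectic leaf $\cL$ through a point $p$ has tangent space $T_p\cL=\im\Pi^\sharp_p$. Each component of $M\setminus Z$ is a leaf, and each $Z_e$ is a union of leaves.

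A \textbf{$b$-function} is a smooth function on $M\setminus Z$ that has the form $c_e\log|y|+g$ near each $Z_e$, with $c_e\in\RR$ and $g$ smooth across $Z_e$.

\begin{definition}
Let a torus $\TT^k$ with Lie algebra $\ft$ act on $(M,\Pi)$, and let $X^\#$ be the vector field generated by $X\in\ft$. The action is \textbf{Hamiltonian} if $\omega(X^\#,Y^\#)=0$ for all $X,Y\in\ft$ and there are $b$-functions $H_X$ with $dH_X=\iota_{X^\#}\omega$.
\end{definition}

We fix such an action, which need not be effective. The functions $H_X$ are invariant, and by choosing them on a basis of $\ft$ we make them linear in $X$. Near $Z_e$ we then have
\begin{equation}\label{eq:log}
H_X=v_e(X)\log|y|+g_X,\qquad g_X\text{ smooth},
\end{equation}
and the covector $v_e\in\ft^*$ is the \textbf{modular weight} of $Z_e$.

For a linear subspace $\fh\subseteq\ft$, let $M_\fh$ be the complement in $M$ of those $Z_e$ for which $v_e|_\fh\neq0$, and define
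\[
\mu_\fh:M_\fh\to\fh^*,\qquad \langle\mu_\fh,X\rangle=H_X .
\]
By \eqref{eq:log} this map is smooth and tends to infinity at the deleted components. Since $M$ is compact, $\mu_\fh$ is \emph{proper}. We write $M_X$ for $M_{\RR X}$. As $M\setminus Z$ is dense,
\begin{equation}\label{eq:ham}
X^\#=\Pi^\sharp(dH_X)\quad\text{on }M_X .
\end{equation}

A function is \textbf{Morse--Bott} if its critical set is a submanifold whose tangent space at each point is the kernel of the Hessian. Components of this submanifold may have different dimensions. The \textbf{coindex} of a critical point is the number of positive eigenvalues of the Hessian. The local maxima of a Morse--Bott function are its critical points of coindex zero.

\section{Local maxima and nearest points}\label{sec:nearest}

We first study a single Hamiltonian, and then prove the proposition on which the rest of the paper depends.

\subsection{Local maxima of a Hamiltonian}

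Let $C_X\subseteq M$ be the zero set of $X^\#$. The next two lemmas are the Morse-theoretic step mentioned in the introduction; compare \cite[Lemmas 2.1 and 2.2]{atiyah}, \cite[Proposition 12]{gmps} and \cite[Proposition 2.29]{bdm}.

\begin{lemma}\label{lem:local}
The set $C_X$ is a compact submanifold contained in $M_X$. The function $H_X:M_X\to\RR$ is Morse--Bott, with critical set $C_X$ and even coindices. If $A$ is the linearization of $X^\#$ at $p\in C_X$ and $\cL$ is the leaf through $p$, then
\[
T_pM=T_pC_X\oplus\im A,\qquad \im A\subseteq T_p\cL .
\]
\end{lemma}

\begin{proof}
Choose an invariant metric. Then $A$ is skew-symmetric, and the exponential map at $p$ conjugates $e^{tA}$ to the flow of $X^\#$. Hence $C_X$ is a compact submanifold with $T_pC_X=\ker A=(\im A)^\perp$.

If $p\in Z$, then $A$ preserves $T_pZ$. It therefore preserves the normal line, and vanishes on it by skew-symmetry. So $C_X$ is transverse to $Z$, and every point of $C_X$ is a limit of points of $C_X\setminus Z$, at which $dH_X=\iota_{X^\#}\omega=0$. If $v_e(X)\neq0$, no such limit lies on $Z_e$, because the smooth form $y\,dH_X=v_e(X)\,dy+y\,dg_X$ is nonzero there. Thus $C_X\subseteq M_X$, and $dH_X$ vanishes at all points of $C_X$ by continuity. Conversely, critical points lie in $C_X$ by \eqref{eq:ham}.

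Let $B:T_pM\to T_p^*M$ be the Hessian of $H_X$. Differentiating \eqref{eq:ham} at $p$ gives
\[
A=\Pi^\sharp_p\circ B .
\]
Hence $\im A\subseteq T_p\cL$, and $\ker B\subseteq\ker A=T_pC_X\subseteq\ker B$, which is the Morse--Bott condition. Finally, $H_X$ is invariant, so $B$, viewed as a symmetric operator, commutes with $A$. Each eigenspace of $B$ with nonzero eigenvalue thus carries the invertible skew-symmetric operator $A$, and has even dimension.
\end{proof}

We now use Bott's theorem \cite{bott} in the following form. Let $a<b$ be regular values of a proper Morse--Bott function $f$, with at most one critical value between them. Then $\{f\geq a\}$ deformation retracts onto $\{f\geq b\}$ with one disc bundle attached, along its boundary, for each component $C$ of the critical set in $f^{-1}[a,b]$. The base of this bundle is $C$ and its rank is the coindex of $C$.

\begin{lemma}\label{lem:global}
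Let $f$ be the restriction of $H_X$ to a connected component of $M_X$. Then:
\begin{enumerate}[(a)]
\item for every regular value $b$, the set $\{f\geq b\}$ is connected or empty;
\item every local maximum of $f$ is a global maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ is proper. By Lemma~\ref{lem:local} it has finitely many critical values, and no attached bundle has rank one. A bundle of rank zero is a new component, and a bundle of rank at least two has connected boundary. Neither can join two components, so $\pi_0\{f\geq b\}\to\pi_0\{f\geq a\}$ is injective for all regular values $a<b$. Any two points of $\{f\geq b\}$ are joined by a path in the domain of $f$, and this path lies in some $\{f\geq a\}$. This proves (a).

If there is a local maximum with value $c$, then for all small $\varepsilon>0$ the set $\{f\geq c-\varepsilon\}$ has a component disjoint from $\{f\geq c+\varepsilon\}$. By (a), the latter set is empty.
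\end{proof}

\subsection{The image of a closed union of leaves}

\begin{proposition}\label{prop:key}
Let $\fh\subseteq\ft$ be a subspace and $U$ a connected component of $M_\fh$. Let $K\subseteq U$ be a nonempty union of symplectic leaves that is closed in $U$. Then $\mu_\fh(K)=\mu_\fh(U)$, and this set is closed and convex.
\end{proposition}

\begin{proof}
Write $\mu=\mu_\fh$, and identify $\fh^*$ with $\fh$ by an inner product. The set $\mu(K)$ is closed because $\mu$ is proper. Given $\xi\notin\mu(K)$, choose $p\in K$ with $\mu(p)$ nearest to $\xi$, and put $X=\xi-\mu(p)\neq0$. Expanding $|\mu(q)-\xi|^2\geq|X|^2$ gives
\begin{equation}\label{eq:nearest}
H_X(q)-H_X(p)\leq\tfrac12\,|\mu(q)-\mu(p)|^2\qquad\text{for all }q\in K.
\end{equation}
We apply this along curves $q(t)$ in the leaf $\cL\subseteq K$ through $p$, with $q(0)=p$ and $q'(0)=u$.

For any $u\in T_p\cL$ the right side is $O(t^2)$, so $dH_X(u)=0$. Thus $dH_X$ annihilates $\im\Pi^\sharp_p$, and \eqref{eq:ham} gives $p\in C_X$.

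Now let $A$ be as in Lemma~\ref{lem:local}, and take $u\in\im A\subseteq T_p\cL$. The invariance of $\mu$ gives $d\mu_p\circ A=0$, so this time the right side of \eqref{eq:nearest} is $O(t^4)$. Hence the Hessian of $H_X$ is nonpositive on $\im A$. This subspace is a complement to the kernel of the Hessian in $T_pM$, so $p$ is a local maximum of $H_X$ on $M_X$. Since $U$ is a connected subset of $M_X$, Lemma~\ref{lem:global}(b) yields
\[
\langle\mu(q),X\rangle\leq\langle\mu(p),X\rangle<\langle\xi,X\rangle\qquad\text{for all }q\in U .
\]
So $\xi\notin\conv\mu(U)$. We have shown that $\conv\mu(U)\subseteq\mu(K)\subseteq\mu(U)$, and the three sets are therefore equal.
\end{proof}

\section{Why the modular weights have a common kernel}\label{sec:kernel}

The dichotomy comes from taking $K$ to be a component of $Z$.

\begin{theorem}\label{thm:kernel}
All the modular weights have the same kernel $\ft_Z\subseteq\ft$. In particular, if one of them is zero then all of them are.
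\end{theorem}

\begin{proof}
Fix $e$, put $\fh=\ker v_e$, and let $U$ be the component of $M_\fh$ that contains $Z_e$. By Proposition~\ref{prop:key}, $\mu_\fh(U)=\mu_\fh(Z_e)$ is compact. By properness $U$ is compact. It is also open in $M$, so $U=M$. This means that every weight vanishes on $\ker v_e$, and $e$ was arbitrary.
\end{proof}

\section{The case of vanishing modular weights}\label{sec:zero}

By Theorem~\ref{thm:kernel}, the map $\mu_Z:=\mu_{\ft_Z}$ is smooth on all of $M$. When the weights vanish it is the whole moment map. We determine its image for arbitrary weights, since the answer is also needed in the next section.

For a subspace $\fh\subseteq\ft$ put $C_\fh=\bigcap_{Y\in\fh}C_Y$, so that $C_\ft$ is the fixed point set of the action. Call $X\in\fh$ \textbf{generic} if $\exp(\RR X)$ and $\exp\fh$ have the same closure in $\TT^k$. This holds outside countably many hyperplanes of $\fh$, so generic elements are dense. For generic $X$ we have $C_X=C_\fh$. By Lemma~\ref{lem:local}, $C_\fh$ is therefore a compact submanifold of $M_\fh$ along which $d\mu_\fh=0$, and $\mu_\fh(C_\fh)$ is finite.

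\begin{proposition}\label{prop:delta}
The set $\Delta:=\mu_Z(M)$ is the convex polytope $\conv\mu_Z(C_{\ft_Z})$. Moreover, $\mu_Z(K)=\Delta$ for every nonempty closed union of leaves $K\subseteq M$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:key} gives the second assertion and the convexity of $\Delta$, so $\Delta$ contains the polytope. Suppose that $\xi\in\Delta$ lies outside it. The elements $X\in\ft_Z$ such that $H_X<\langle\xi,X\rangle$ on $C_{\ft_Z}$ form a nonempty open set, so one of them is generic. But then the maximum of $H_X$, which is at least $\langle\xi,X\rangle$, is attained on $C_X=C_{\ft_Z}$, a contradiction.
\end{proof}

Taking $\ft_Z=\ft$, we obtain:

\begin{corollary}\label{cor:zero}
If the modular weights are zero, then $\mu=\mu_\ft:M\to\ft^*$ is a smooth moment map, and its image is the convex hull of the finitely many images of fixed points. For every compact symplectic leaf $\cL\subseteq Z$,
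\[
\mu(M)=\mu(Z)=\mu(\cL).
\]
\end{corollary}

\section{The case of nonvanishing modular weights}\label{sec:nonzero}

In this section the weights are nonzero, so $\ft_Z$ is a hyperplane and $\mu:=\mu_\ft$ has domain $M\setminus Z$. Let $\rho:\ft^*\to\ft_Z^*$ be the restriction map. Each $v_e$ spans its kernel, and $\rho\circ\mu=\mu_Z$ on $M\setminus Z$.

\subsection{The components of $M\setminus Z$}

Let $V$ be the set of components of $M\setminus Z$. The \textbf{weighted adjacency graph} $\mathcal G$ has vertex set $V$ and edge set $E$. The edge $e$ joins the components on the two sides of $Z_e$ and carries the weight $v_e$.

\begin{proposition}\label{prop:graph}
The graph $\mathcal G$ is a path or a cycle of even length, and the weights of two edges with a common vertex are negative multiples of each other.
\end{proposition}

\begin{proof}
Fix $X\notin\ft_Z$ and $W\in V$, so that $W$ is a component of $M_X$. Choose disjoint open neighborhoods $N_e$ of the $Z_e$. For large $b$, the set $W\cap\{H_X\geq b\}$ lies in their union, and it meets $N_e$ for each edge $e$ at $W$ with $v_e(X)<0$. By Lemma~\ref{lem:global}(a) there is at most one such edge. Replacing $X$ by $-X$, there is at most one edge at $W$ with $v_e(X)>0$. This proves the claim about the weights and shows that every vertex has degree at most two. The graph is connected because $M$ is, and bipartite because $y$ changes sign across $Z$.
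\end{proof}

\begin{proposition}\label{prop:pieces}
For each $W\in V$ we have $\rho(\mu(W))=\Delta$. Moreover:
\begin{enumerate}[(a)]
\item if $W$ has two edges, then $\mu(W)=\rho^{-1}(\Delta)$;
\item if $W$ has a single edge $e$, then $\mu(W)=\conv\mu(W\cap C_\ft)-\RR_{\geq0}\,v_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $P=\mu(W)$ is closed and convex, by Proposition~\ref{prop:key} with $K=U=W$. Let $e$ be an edge at $W$. Since $Z_e\subseteq\overline W$ and $\mu_Z(Z_e)=\Delta$, the set $\rho(P)=\mu_Z(W)$ is dense in $\Delta$. Let $q\in W$ approach $Z_e$, and put $s=-\log|y(q)|$. For $\xi\in P$ and $t\geq0$, equation \eqref{eq:log} gives
\[
(1-t/s)\,\xi+(t/s)\,\mu(q)\longrightarrow\xi-tv_e .
\]
Hence $P-\RR_{\geq0}\,v_e\subseteq P$.

In case (a) the two weights point in opposite directions, so $P$ is a closed union of fibers of $\rho$. Then $\rho(P)$ is closed, hence equal to $\Delta$, and $P=\rho^{-1}(\Delta)$.

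In case (b) we have shown that $P$ contains the right side, which is a closed convex set $Q$. Suppose that $\xi\in P\setminus Q$. By separation there is an $X\in\ft$ with $v_e(X)\geq0$ and $H_X<\langle\xi,X\rangle$ on $W\cap C_\ft$. After a small perturbation, $X$ is generic and $v_e(X)>0$. Now $H_X\to-\infty$ at $Z_e$, so $H_X|_W$ attains its maximum, and does so on $C_X=C_\ft$. This contradiction gives $P=Q$. In particular $\rho(P)$ is compact, hence equal to $\Delta$.
\end{proof}

\subsection{The $b$-moment map}

It remains to express this in the language of \cite[Section 5]{btoric} and \cite[Section 3]{gmps}. Put
\[
\cZ=\ft_Z^*\times E,\qquad \cR=(\ft^*\times V)\sqcup\cZ .
\]
Fix $X_0\notin\ft_Z$. An edge $e$ with endpoints $W_\pm$, labeled so that $\pm y>0$ on $W_\pm$, determines a chart onto $\ft_Z^*\times\RR$:
\begin{equation}\label{eq:chart}
(\xi,W_\pm)\mapsto\Bigl(\rho(\xi),\,\pm\exp\frac{\langle\xi,X_0\rangle}{v_e(X_0)}\Bigr),\qquad(\eta,e)\mapsto(\eta,0).
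\end{equation}
These charts make $\cR$ a smooth manifold with hypersurface $\cZ$. A different $X_0$ only multiplies the last coordinate by a positive smooth function of the first.

\begin{definition}
A \textbf{$b$-moment map} is a smooth invariant map $\hat\mu:M\to\cR$, transverse to $\cZ$ and with $\hat\mu^{-1}(\cZ)=Z$, whose $\ft^*$-component is a moment map on $M\setminus Z$. A \textbf{$b$-polytope} is a bounded finite intersection of half-spaces of $\cR$ that meets every component of $\cZ$.
\end{definition}

The half-spaces that we need are of two kinds. One of the first kind is given by an inequality $\langle\,\cdot\,,X\rangle\leq a$ with $0\neq X\in\ft_Z$, imposed on all of $\cR$. One of the second kind is given by such an inequality imposed only on $\ft^*\times\{W\}$, where $W$ has a single edge $e$ and $v_e(X)>0$. The vertices of a $b$-polytope are those of its pieces in the spaces $\ft^*\times\{W\}$.

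\begin{theorem}\label{thm:nonzero}
Suppose that the modular weights are nonzero. Define $\hat\mu:M\to\cR$ by $\hat\mu=(\mu,W)$ on each $W\in V$ and $\hat\mu=(\mu_Z,e)$ on each $Z_e$. Then:
\begin{enumerate}[(a)]
\item $\hat\mu$ is a $b$-moment map;
\item $\hat\mu(M)$ is a $b$-polytope;
\item no point of $Z$ is fixed, and the preimage of each vertex of $\hat\mu(M)$ is a nonempty set of fixed points.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Only smoothness and transversality along $Z$ need proof. By \eqref{eq:log}, near $Z_e$ and in the chart \eqref{eq:chart},
\[
\hat\mu=\bigl(\mu_Z,\ y\exp(g_{X_0}/v_e(X_0))\bigr).
\]
This is smooth, and its last coordinate is a defining function for $Z_e$.

(b) The image is compact, and by Proposition~\ref{prop:delta} it meets each component of $\cZ$ in a copy of $\Delta$. A finite system of inequalities for $\Delta$ gives half-spaces of the first kind. These cut out $\Delta$ over each edge and $\rho^{-1}(\Delta)$ over each vertex of $\mathcal G$. By Proposition~\ref{prop:pieces}(a), this agrees with the image except over vertices $W$ with a single edge $e$.

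For such a $W$, Proposition~\ref{prop:pieces}(b) shows that $\mu(W)$ is the sum of a polytope and the ray $-\RR_{\geq0}\,v_e$. It is therefore defined by finitely many inequalities $\langle\,\cdot\,,X\rangle\leq a$, each with $v_e(X)\geq0$. Those with $v_e(X)=0$ already hold on $\rho^{-1}(\Delta)$, because $\rho(\mu(W))=\Delta$. The others give half-spaces of the second kind, and adding these to our list cuts out exactly $\hat\mu(M)$.

(c) We know that $C_\ft\subseteq M_\ft=M\setminus Z$. A vertex $\xi$ of the polyhedron $\mu(W)$ maximizes $\langle\,\cdot\,,X\rangle$ for a nonempty open set of $X\in\ft$, and hence for a generic $X$. Every point of $W$ over $\xi$ is then critical for $H_X$, so it lies in $C_X=C_\ft$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Fixed points and vertices}

In \cite[Proposition 8(c)]{gmps} the vertices are identified with the fixed points. For non-toric actions this must be read as in Theorem~\ref{thm:nonzero}(c) and Proposition~\ref{prop:pieces}(b), since a fixed point need not map to a vertex. For example, give $\SSS^2\times\SSS^2$ the form $\frac{dh_1}{h_1}\wedge d\theta_1+dh_2\wedge d\theta_2$ and the circle action with Hamiltonian $\log|h_1|+h_2$. Each component of $M\setminus Z$ has image $(-\infty,1]$, and contains a fixed point with value $-1$.

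\subsection{The product model}

The splitting $Z_e\cong\cL\times\SSS^1$ of \cite[Proposition 5]{gmps}, which we did not use, can fail for non-toric actions. Give $\TT^4$ the form $\frac{d\theta_1}{\sin\theta_1}\wedge d\theta_2+d\theta_3\wedge d\theta_4$, and divide by the free involution
\[
(\theta_1,\theta_2,\theta_3,\theta_4)\mapsto(\theta_1,\theta_2+\pi,-\theta_3,-\theta_4).
\]
The function $\log|\tan(\theta_1/2)|$ generates an effective circle action with nonzero weights on the quotient. The leaves in $Z$ are two-tori, but each $Z_e$ has first Betti number one and so is not $\TT^3$. Product models on a finite cover are constructed in \cite{bkm}.

\subsection{Noncompact leaves}

The leaves in $Z$ are assumed compact in \cite{gmps}, but the equality $\mu_Z(\cL)=\Delta$ holds for every leaf $\cL\subseteq Z_e$. Indeed, the modular vector field of an invariant volume form annihilates $H_X$ for $X\in\ft_Z$, because $X^\#$ preserves the volume. It is a Poisson vector field, tangent to $Z_e$ and transverse to the leaves there \cite{gmp}. Its flow therefore permutes the leaves of the connected manifold $Z_e$ transitively, and $\mu_Z(\cL)=\mu_Z(Z_e)=\Delta$.

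\end{document}
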